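# The Minimax Strategic Regret of Online Contextual Pricing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huh and Kandasamy study online affine pricing against discounting buyers, with regret measured at the worst Nash equilibrium. For horizon $T$ and effective buyer horizon $H=1/(1-\bar\gamma)$, their main theorem gives regret $\tilde O(H^{1/7}T^{6/7})$. We show that the minimax regret in dimension $d$ is

$$\min\{T,\ H^{1/3}T^{2/3},\ d^{1/4}\sqrt{HT}\}$$

up to a factor $O(\log T)$, for all $T$, $H$ and $d$. We also reduce the cost of their approximation scheme from $(T/\epsilon)^{O(\epsilon^{-2})}\mathrm{poly}(d)$ to $(1/\epsilon)^{O(\epsilon^{-2})}dT$ operations. The exponent $\epsilon^{-2}$ is essentially optimal under the Exponential Time Hypothesis (ETH).

## 1. Model

We use the model of Huh and Kandasamy [HK]. There are $T\ge3$ rounds, partitioned among buyers. The seller knows $T$, $d$ and a bound $\bar\gamma\in(0,1)$ on the discount factors. It commits to an algorithm and to a bid grid $\{0,h,\dots,1\}$. Let $\mathbb B^d$ be the Euclidean unit ball. Round $t$ runs as follows.

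1. The seller privately picks a policy $(w_t,a_t)\in\mathbb B^d\times\mathbb R$. The environment picks a unit context $x_t\in\mathbb R^d$ and a value $\theta_t\in[0,1]$.
2. The context becomes public. The current buyer learns $\theta_t$ and submits a sealed bid, which is rounded down to a grid point $b_t$.
3. The price $p_t=[\langle w_t,x_t\rangle+a_t]_+$ becomes public, and the seller may reveal the policy. A sale occurs if $p_t\le b_t$.

The seller sees contexts and rounded bids, but not values or buyer identities. Bids, allocations and payments are hidden from the other buyers and from the environment. The environment is a fixed sequence (*oblivious*) or a deterministic function of the public history.

Buyer $i$ has discount factor $\gamma_i\in(0,\bar\gamma]$. It maximizes the expected sum, over its own rounds, of $\gamma_i^{t-1}(\theta_t-p_t)\mathbf 1[p_t\le b_t]$. Put $H=1/(1-\bar\gamma)$.

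Let $r(q,b)=q$ if $0\le q\le b$, and $r(q,b)=0$ otherwise. The regret is

$$\mathbb E\Big[\sup_{w\in\mathbb B^d,\,a\in\mathbb R}\sum_t r(\langle w,x_t\rangle+a,\theta_t)-\sum_t r(p_t,b_t)\Big].$$

The *strategic regret* $\mathrm{SReg}$ is its supremum over all Nash equilibria of the buyers. The *standard regret* $\mathrm{Reg}$ is its value under truthful bidding.

Two inequalities follow directly from the definition of $r$. For $\delta\ge0$,

$$r(q',b)\ge r(q,b)-\delta\quad\text{if } q-\delta\le q'\le q, \tag{1}$$

$$r(q-\delta,b)\ge r(q,\theta)-\delta\quad\text{if } b\ge\theta-\delta. \tag{2}$$

## 2. Previous work and new results

### Best known bounds

To my knowledge, the best bounds in this model are those of [HK]. Their main theorem gives

$$\mathrm{SReg}=O\Big(\big(\epsilon^{-1}+\epsilon^{-5/2}\sqrt{H-1}\big)\sqrt{T\log(T/\epsilon)}+\epsilon T\Big)$$

in time $(T/\epsilon)^{O(\epsilon^{-2})}\mathrm{poly}(d)$. For $\bar\gamma\ge1/2$, the best choice of $\epsilon$ gives $\tilde O(H^{1/7}T^{6/7})$. For truthful buyers their bound optimizes to $\tilde O(T^{3/4})$. They also rule out fully polynomial schemes unless $\mathrm{NP}\subseteq\mathrm{BPP}$. For the batch problem, Liu, Paes Leme and Schneider [LPS] give a scheme with time exponential in $\mathrm{poly}(1/\epsilon)$ and rule out a fully polynomial one under ETH.

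More is known in related models without contexts.

- For arbitrary values, Huang, Liu and Wang [HLW] obtain $\tilde O(H^{1/4}T^{3/4})$, assuming only discounting per appearance.
- For i.i.d. values, Haghtalab, Lykouris, Nietert and Wei [HLNW] obtain $\tilde O(\sqrt T+H)$.
- Amin, Rostamizadeh and Syed [ARS] prove a lower bound $\Omega(H)$. Zuo [Z] shows that $\Theta(H)$ is the rate for a fixed value when menus are allowed.

### New results

In Theorems 1 and 2, all implied constants are absolute.

**Theorem 1 (upper bounds).** There are seller algorithms with the following guarantees, for every environment, partition and choice of discount factors.

(a) $\mathrm{SReg}=O\big(\min\{H^{1/3}T^{2/3}\ln^{2/3}T,\ d^{1/4}\sqrt{HT}\,\ln T\}\big)$.

(b) For any $\epsilon\in(0,1/4]$, $\mathrm{SReg}\le\epsilon T+O(H^{1/3}T^{2/3}\ln^{2/3}T)$, using $(1/\epsilon)^{O(\epsilon^{-2})}dT$ arithmetic operations and random draws.

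(c) $\mathrm{Reg}=O\big(\min\{T^{2/3}\ln^{1/3}T,\ d^{1/4}\sqrt{T\ln T}\}\big)$.

**Theorem 2 (lower bounds).** For all $T,d,\bar\gamma$ and every seller algorithm with any bid grid, there are an oblivious environment and a partition, with all $\gamma_i=\bar\gamma$, for which

$$\mathrm{SReg}=\Omega\big(\min\{T,\ H^{1/3}T^{2/3},\ d^{1/4}\sqrt{HT}\}\big).$$

There is also an oblivious environment with $\mathrm{Reg}=\Omega(\min\{T^{2/3},d^{1/4}\sqrt T\})$.

**Theorem 3 (running time).** Fix $z<1$ and $\bar\gamma$. Suppose a randomized seller algorithm, given $(d,T,\epsilon)$, uses a grid with $h\le1/T$. Suppose its strategic regret, or its standard regret, is at most $\epsilon T+\mathrm{poly}(d,1/\epsilon)T^z$ on all oblivious instances. Let its running time be $2^{g(\epsilon)}\mathrm{poly}(d,T,B)$, where $B$ is the bit length of a context.

Under randomized Gap-ETH, $g$ is not $o(\epsilon^{-2})$. Under randomized ETH, $g$ is not $O(\epsilon^{-2+c})$ for any $c>0$.

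Both our algorithms and those of [HK] satisfy the grid condition. The table summarizes the comparison for $H\le T$.

| | [HK] | This paper |
|---|---|---|
| Strategic regret | $\tilde O(H^{1/7}T^{6/7})$ | $\tilde\Theta(\min\{H^{1/3}T^{2/3},d^{1/4}\sqrt{HT}\})$ |
| Standard regret | $\tilde O(T^{3/4})$ | $\tilde\Theta(\min\{T^{2/3},d^{1/4}\sqrt T\})$ |
| Cost of the scheme | $(T/\epsilon)^{O(\epsilon^{-2})}\mathrm{poly}(d)$ | $(1/\epsilon)^{O(\epsilon^{-2})}dT$ |

For $d=1$, the lower bound uses a constant context. Thus the additive rate $\sqrt T+H$ of the i.i.d. setting is unattainable for arbitrary values, even against the best fixed price.

### Techniques and credit

Trees of experts come from algorithmic chaining [CGGG]. Han et al. [HZFOW] handle one-sided Lipschitz rewards by giving each node an expert that is nearly best in every round. Our dimension-free covers, which are variants of the sketch in [HK] (see also [BPS]), fail on some rounds and do not supply such an expert. Lemma 4 creates one by truncating rewards along the tree.

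Interleaving copies of a learner to create delay is due to [WO], and [HLNW] use it against discounting agents. Random prices as an incentive appear in [HLW, HK], and our coupling argument follows [HK]. Combining these known tools with the learner of [HK] would give only $\tilde O(H^{1/4}T^{3/4})$.

The main new step in Theorem 2 is Lemma 8, which uses private buyer lifetimes to cancel the seller's advantage in patience. Theorem 3 adapts a classical midpoint gadget for halfspaces (see [BEL]). An analogous time bound for margin halfspaces is proved in [DKM].

## 3. A learner for arbitrary bid sequences

### 3.1 Chaining with truncated rewards

We use the standard multiplicative weights bound [AHK]. Suppose $N$ options have losses in $[0,1]$, and each weight is multiplied by $1-\eta\cdot\text{loss}$ after every round, where $\eta\le1/2$. Then the total mixture loss $L$ and the total loss $L_i$ of any option satisfy

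$$L\le(1+\eta)L_i+\frac{\ln N}{\eta}. \tag{3}$$

Indeed, the final total weight lies between $(1-\eta)^{L_i}$ and $Ne^{-\eta L}$, and $-\ln(1-\eta)\le\eta+\eta^2$.

Write $\delta_k=2^{-k}$.

**Lemma 4.** Let $Z_1,\dots,Z_K$ be arbitrary finite sets of experts, and let $\lambda_k\ge\ln(1+|Z_k|)$. In each of $n$ rounds, expert $z$ earns $g_t(z)\in[0,1]$. A null expert earns $0$. There are distributions $\pi_t$ over experts, determined by the rewards before round $t$, such that for all reward sequences and all $z_1\in Z_1,\dots,z_K\in Z_K$,

$$\sum_t\mathbb E_{\pi_t}g_t\ \ge\ \sum_t\min\Big\{1,\min_{k\le K}\big(g_t(z_k)+\delta_k\big)\Big\}-\delta_Kn-4\sum_{k=1}^K\big(\sqrt{\delta_kn\lambda_k}+\lambda_k\big).$$

*Proof.* Form the tree whose depth-$k$ nodes are the tuples $v=(z_1,\dots,z_k)\in Z_1\times\dots\times Z_k$, for $0\le k\le K$. Define

$$U_t(v)=\min\Big\{1,\min_{j\le k}\big(g_t(z_j)+\delta_j\big)\Big\}\in[\delta_k,1].$$

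This quantity does not increase down the tree.

To *stop* at $v$ means to play $z_k$, or the null expert if $v$ is the root. Give stopping the surrogate reward $U_t(v)-\delta_k$. This is nonnegative and at most the true reward of stopping.

A leaf always stops. Each internal node keeps a distribution over stopping and moving to one of its children. Let $A_t(v)$ be the expected surrogate reward of the resulting random walk from $v$. By induction from the leaves, $0\le A_t(v)\le U_t(v)$. Let $\pi_t$ be the law of the expert played by the walk from the root. Then $\mathbb E_{\pi_t}g_t\ge A_t(\text{root})$.

A node $v$ of depth $k-1$ updates its distribution by multiplicative weights with rate $\eta_k$. It assigns loss $\delta_{k-1}$ to stopping and loss $U_t(v)-A_t(v')$ to each child $v'$. These losses lie in $[0,1]$, and the mixture loss is $U_t(v)-A_t(v)$.

Let $U$ and $A$ denote sums over $t$. For any child $v'$, inequality (3) gives

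$$\begin{aligned}U(v)-A(v)&\le(1+\eta_k)\min\{\delta_{k-1}n,\ U(v)-A(v')\}+\lambda_k/\eta_k\\&\le U(v)-A(v')+2\eta_k\delta_kn+\lambda_k/\eta_k.\end{aligned}$$

Let $\eta_k$ be the largest power of two not exceeding $\min\{1/2,\sqrt{\lambda_k/(\delta_kn)}\}$. Then

$$A(v')-A(v)\le4\sqrt{\delta_kn\lambda_k}+4\lambda_k.$$

Sum this along the path to the leaf $(z_1,\dots,z_K)$, where $A=U-\delta_Kn$. ∎

### 3.2 Covers

From now on, an expert outputs a policy in $\mathbb B^d\times\mathbb R$ in each round, using only earlier contexts. The null expert outputs $(0,0)$. The *score* of a policy $(w,a)$ at $x$ is $\langle w,x\rangle+a$. Put $\Lambda=1+\ln n$.

Call a set of experts a *$\delta$-cover with $e$ exceptions* if the following holds. For all contexts $x_1,\dots,x_n$ and all $(w,a)\in\mathbb B^d\times[-1,2]$, with scores $q_t$, some expert has score in $[q_t-\delta,q_t]$ in all but $e$ rounds.

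**Lemma 5.** For $\delta\le1/2$ there are $\delta$-covers $Z$ of two kinds:

(i) $\ln(1+|Z|)=O(\delta^{-2}\Lambda)$, with at most $32\delta^{-2}$ exceptions;

(ii) $\ln(1+|Z|)=O(d\ln(1/\delta))$, with no exceptions.

*Proof.* Put $\alpha=\delta/4$. Each expert has a fixed bias $a'\in\alpha\mathbb Z\cap[-2,2]$ and weight vectors $u_t$. Choose $a'\in[a-2\alpha,a-\alpha]$. The score then lies in $[q_t-3\alpha,q_t]$ whenever $|\langle u_t-w,x_t\rangle|\le\alpha$.

For (ii), take constant weight vectors from an $\alpha$-net of $\mathbb B^d$ of size at most $(3/\alpha)^d$.

For (i), we use an approximate projection that avoids square roots. Let $\Pi(y)=y/c$, where $c$ is the least number $1+j\alpha^2/8$, $j=0,1,\dots$, with $c\ge\|y\|$. Then $\Pi(y)$ lies in $\mathbb B^d$, within $\alpha^2/8$ of the Euclidean projection of $y$ onto $\mathbb B^d$. Hence

$$\|\Pi(y)-w\|^2\le\|y-w\|^2+\alpha^2/2.$$

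For each $s\in\{-1,0,1\}^n$ with at most $2\alpha^{-2}$ nonzero entries, define weights by

$$u_1=0,\qquad u_{t+1}=\Pi(u_t+\alpha s_tx_t).$$

There are at most $(2n+1)^{2\alpha^{-2}}$ such sequences, which gives the size bound.

Given $w$, set $s_t=\operatorname{sign}\langle w-u_t,x_t\rangle$ if $|\langle w-u_t,x_t\rangle|>\alpha$, and $s_t=0$ otherwise. A zero entry leaves $u_t$ unchanged. A nonzero entry gives

$$\|u_{t+1}-w\|^2\le\|u_t-w\|^2-2\alpha^2+\alpha^2+\alpha^2/2.$$

Since $\|u_1-w\|\le1$, there are at most $2\alpha^{-2}=32\delta^{-2}$ nonzero entries. So $s$ is an allowed sequence, and only its nonzero rounds can be exceptional. ∎

### 3.3 The learner

**Proposition 6.** For every $n\ge1$, there is a learner producing finitely supported distributions $\pi_t$ over policies, each determined by $(x_s,b_s)_{s<t}$, such that on every sequence

$$\sup_{w,a}\sum_{t\le n}r(\langle w,x_t\rangle+a,b_t)-\sum_{t\le n}\mathbb E_{(w,a)\sim\pi_t}\,r(\langle w,x_t\rangle+a,b_t)\le R(n).$$

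The learner can be chosen to achieve any one of the following:

1. $R(n)=O(d^{1/4}\sqrt{n\Lambda})$.
2. $R(n)=O(n^{2/3}\Lambda^{1/3})$.
3. $R(n)=\epsilon n+O(n^{2/3}\Lambda^{1/3})$, with $(1/\epsilon)^{O(\epsilon^{-2})}d$ operations per round.

*Proof.* Let $d'=d$ for item 1 and $d'=\infty$ for item 2. Put $\mu_k=\Lambda\min\{4^k,d'\}$. Let $K$ be the least $k\ge1$ with $\mu_k\ge\delta_kn$. Then $2^K\le2n$, and

$$\delta_Kn\le\mu_K\le8\delta_Kn. \tag{4}$$

For $K\ge2$, the upper bound follows from $\mu_K\le4\mu_{K-1}<4\delta_{K-1}n$. For $K=1$, it follows from $\Lambda\le n$. In particular, $\mu_k\le8\delta_kn$ for all $k\le K$.

Let $Z_k$ be a $\delta_k$-cover of kind (i) if $4^k\le d'$, and of kind (ii) otherwise. In both cases, $\ln(1+|Z_k|)$ and the number of exceptions are $O(\mu_k)$. Apply Lemma 4 with $\lambda_k$ a constant multiple of $\mu_k$, and with $g_t(z)$ the revenue of expert $z$ on $(x_t,b_t)$.

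A comparator with $a\notin[-1,2]$ earns nothing. For any other comparator, choose a covering expert $z_k$ at each scale. In a round that is exceptional at no scale, (1) gives $g_t(z_k)+\delta_k\ge r(q_t,b_t)$ for every $k$. Each remaining round costs at most $1$. By Lemma 4 and (4),

$$R(n)\le\delta_Kn+O\Big(\sum_{k\le K}\big(\sqrt{\delta_kn\mu_k}+\mu_k\big)\Big)=O\Big(\sqrt{n\Lambda}\sum_{k\le K}\min\{2^{k/2},\sqrt{d'}\,2^{-k/2}\}\Big).$$

For $d'=d$, split the last sum at $2^k=\sqrt d$. Both geometric series are $O(d^{1/4})$, which proves item 1.

For $d'=\infty$, the sum is $O(2^{K/2})$, and (4) gives $2^K\le2(n/\Lambda)^{1/3}$. This proves item 2. In this case the number of tree nodes is at most

$$\prod_{k\le K}(1+|Z_k|)=\exp\big(O(4^K\Lambda)\big)=\exp\big(O(n^{2/3}\Lambda^{1/3})\big).$$

For item 3, restart the learner of item 2 every $n_0=\lceil C\epsilon^{-3}\ln(1/\epsilon)\rceil$ rounds. For a large absolute constant $C$, a full block has regret at most $\epsilon n_0$. The last partial block has regret $O(n^{2/3}\Lambda^{1/3})$. Each tree has $(1/\epsilon)^{O(\epsilon^{-2})}$ nodes. A round consists of updating the experts and making one pass through the tree. ∎

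Item 3 can also be implemented with exact rationals. Expert rewards have bit length polynomial in $n_0$ and the size of an observation. At depth $k-1$, each $A_t(v)$ is a rational formula of size $O(n_0(1+|Z_k|))$ in $\eta_k$, the values $U_s(v)$ and the children's values. Over all $K$ levels, bit lengths therefore grow by a factor $(1/\epsilon)^{O(\epsilon^{-2})}$.

## 4. Proof of Theorem 1

**The mechanism.** Set $h=1/T$ and $D=\lceil4H\ln T\rceil$, so that $\bar\gamma^D\le e^{-D/H}\le T^{-4}$. Run a separate copy of the learner of Proposition 6 on each residue class of rounds modulo $D$. In round $t$, using fresh private randomness:

- With probability $1/T$, choose a constant price uniformly from $\{h,2h,\dots,1\}$.
- Otherwise, draw a policy from the current copy's distribution $\pi_t$.

In both cases, reveal only the price and feed $(x_t,b_t)$ to the current copy.

The policy in round $t$ depends only on fresh randomness and on data from rounds up to $t-D$. All random choices and rounded bids have finite support. The game is therefore finite and has a mixed equilibrium, as in [HK, Appendix B.3].

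**Lemma 7.** In every Nash equilibrium, almost surely $b_t>\theta_t-2h$ for all $t$.

*Proof.* Suppose the event $E=\{b_t\le\theta_t-2h\}$ has positive probability, and let $i$ be the buyer of round $t$. Consider the following deviation. The buyer follows its strategy up to and including the calculation of $b_t$, so it knows whether $E$ holds. Off $E$, it changes nothing. On $E$, it acts as follows.

- In round $t$, it bids $b_t+h$.
- In its rounds from $t+1$ to $t+D-1$, it runs its original strategy as if it had submitted the original bid. It can compute the outcome of that bid from the public price.
- From round $t+D$ on, it bids $0$.

Couple the two runs using the same random seeds. The changed bid affects no policy before round $t+D$, and neither the environment nor another buyer sees it. By induction, all contexts, values and prices agree through round $t+D-1$. So do all bids other than that of round $t$.

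On $E$, the gain in round $t$ is

$$(\theta_t-p_t)\mathbf 1[b_t<p_t\le b_t+h]\ \ge\ h\,\mathbf 1[p_t=b_t+h].$$

The seller's fresh randomness is independent of $(\theta_t,b_t)$, and each exploration price has probability at least $T^{-2}$. So the expected gain, conditional on $E$, is at least $T^{-3}$.

From round $t+D$ on, the deviation earns at least $0$ per round, and the original strategy earns at most $1$. The change in expected discounted utility is therefore at least

$$\Pr(E)\,\gamma_i^{t-1}\big(T^{-3}-(T-1)\bar\gamma^D\big)>0.$$

This contradicts equilibrium. ∎

Fix an equilibrium. By Lemma 7 and (2), lowering a comparator's bias by $2h$ shows that the benchmark on values exceeds the benchmark on bids by at most $2hT=2$. The benchmark on bids is at most the sum of the benchmarks of the residue classes.

Given the past and $(x_t,b_t)$, the seller's expected revenue in round $t$ is at least the $\pi_t$-average revenue minus $1/T$. Proposition 6 holds on every realized sequence. If the residue classes have sizes $n_j$, it follows that

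$$\mathrm{SReg}\le3+\sum_jR(n_j).$$

If $D\le T$, then $n_j\le2T/D$. Items 1 and 2 give $O(d^{1/4}\sqrt{DT\ln T})$ and $O(D^{1/3}T^{2/3}\ln^{1/3}T)$ respectively. Item 3 gives the second bound plus $\epsilon T$. Since $D\le5H\ln T$, parts (a) and (b) follow. If $D>T$, they follow from the trivial bound $\mathrm{SReg}\le T$.

For (c), take $D=1$. Truthful bids satisfy $b_t\ge\theta_t-h$, so Lemma 7 is not needed. ∎

## 5. Proof of Theorem 2

We group rounds into epochs of length about $H$, each with one value. We then show that an epoch is worth no more to the seller than under a static price. For equally patient parties, this is a classical principle [BB]. It can fail when the seller is more patient, because the seller can pay information rents early and charge more later (see [VD]). The next lemma removes this advantage by making the buyer's lifetime private.

### 5.1 Private lifetimes

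In the application, $u_{\ell,s}$ is the expected utility in round $s$ of a buyer who lives for $\ell$ rounds. The number $\bar u_s$ is the expected utility in round $s$ of one fixed alternative strategy.

**Lemma 8.** Let $\gamma\in(0,1)$ and let $L\le1/(1-\gamma)$ be a positive integer. Suppose real numbers $u_{\ell,s}$ and $\bar u_s$ satisfy, for all $1\le s\le\ell\le L$,

$$\sum_{i\le s}\gamma^{i-1}u_{s,i}\ \ge\ \max\Big\{\sum_{i\le s}\gamma^{i-1}u_{\ell,i},\ \sum_{i\le s}\gamma^{i-1}\bar u_i\Big\}. \tag{5}$$

Then $\sum_{\ell=1}^L\sum_{s\le\ell}(u_{\ell,s}-\bar u_s)\ge0$.

*Proof.* Put $c_{\ell,s}=\sum_{i\le s}\gamma^{i-1}(u_{\ell,i}-\bar u_i)$ and $G_s=c_{s,s}$. By (5), $G_s\ge0$ and $c_{\ell,s}\le G_s$. Summation by parts gives

$$\begin{aligned}\sum_{s\le\ell}(u_{\ell,s}-\bar u_s)&=\gamma^{1-\ell}c_{\ell,\ell}-(1-\gamma)\sum_{s<\ell}\gamma^{-s}c_{\ell,s}\\&\ge\gamma^{1-\ell}G_\ell-(1-\gamma)\sum_{s<\ell}\gamma^{-s}G_s.\end{aligned}$$

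Summed over $\ell$, the last expression equals

$$\sum_{s=1}^L\gamma^{-s}G_s\big[1-(1-\gamma)(L-s+1)\big]\ge0.\qquad∎$$

### 5.2 The instances and their equilibria

Fix a seller algorithm. Put $\gamma=\bar\gamma$ and

$$L=\min\{T,\lfloor H\rfloor\},\qquad n=\lfloor T/L\rfloor,\qquad k=\min\{d,\lfloor n^{2/3}\rfloor\},$$

$$\sigma=\frac1{2\sqrt k},\qquad v_-=\frac12,\qquad v_+=\frac12+\sigma,\qquad\phi=\frac1{1+\sqrt k}.$$

Then $(1-\phi)v_+=v_-$ and $1/(2\sqrt k)\le\phi\le1/2$.

A random instance consists of $n$ consecutive independent epochs. Each epoch has a single context, and these contexts cycle through the basis vectors $e_1,\dots,e_k$. Epoch $j$ has length $\ell_j$, uniform on $\{1,\dots,L\}$. Independently of its length, it has one of two types.

- With probability $\phi$ it is *low*. Every round has value $v_-$ and belongs to a new buyer who appears only once.
- With probability $1-\phi$ it is *high*. Every round has value $v_+$, and all its rounds belong to one new buyer.

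Any remaining rounds have context $e_1$ and value $0$. They belong to new one-round buyers who bid $0$, which is optimal and yields no revenue. Each realization is an oblivious environment with a fixed partition.

We now choose an equilibrium for each realization. Buyers occupy disjoint intervals, so a buyer's payoff does not depend on later buyers. Fix the strategies of earlier buyers. The current buyer has finitely many bid sequences and bounded payoffs. Backward induction with conditional expectations therefore gives a best response that depends only on the public history and the buyer's own earlier bids.

Choose these best responses in chronological order, making the same choice in all instances that agree through the buyer's last round. The resulting profile is a Nash equilibrium in every instance. Its strategies do not depend on later epochs. Moreover, the strategy of the $s$-th buyer in a low epoch is the same for all epoch lengths $\ell\ge s$.

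### 5.3 The seller's revenue

Fix the lengths and types of all epochs before epoch $j$. Expectations in this subsection include the seller's randomness in all rounds.

Suppose first that epoch $j$ is low. Let $y_s$ be the sale probability and $P_s$ the expected payment in its $s$-th round. These do not depend on the length $\ell\ge s$. Bidding $0$ guarantees nonnegative utility, so

$$P_s\le v_-y_s. \tag{6}$$

Suppose instead that the epoch is high and has length $\ell$. Let $u_{\ell,s}$ be the buyer's expected undiscounted utility in its $s$-th round. The expected payment in that round is at most $v_+-u_{\ell,s}$.

The seller sees neither values nor identities, and it cannot observe the length in advance. So a high buyer with lifetime $s$ has the following two deviations.

- It can play the first $s$ rounds of the strategy for lifetime $\ell\ge s$. This earns $u_{\ell,i}$ in round $i$.
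- It can play the strategies of the successive low buyers, which depend only on public history. This earns $\bar u_i=v_+y_i-P_i$ in round $i$.

Neither deviation is profitable, so (5) holds. By Lemma 8, the expected revenue of the epoch is at most

$$\frac1L\sum_{\ell=1}^L\sum_{s\le\ell}\big[\phi P_s+(1-\phi)(v_+-\bar u_s)\big]=\frac1L\sum_{\ell=1}^L\sum_{s\le\ell}\big[v_-+P_s-v_-y_s\big].$$

By (6), this is at most $v_-\mathbb E\ell_j$. Averaging over earlier epochs and summing over $j$ gives

$$\mathbb E[\text{revenue}]\le v_-\sum_j\mathbb E\ell_j. \tag{7}$$

### 5.4 The benchmark

For $S\subseteq\{1,\dots,k\}$, take $a=v_-$ and $w=\sigma\sum_{i\in S}e_i$, which has norm at most $1/2$. This policy charges $v_+$ at $e_i$ for $i\in S$, and $v_-$ at the other contexts.

Put $X_j=\ell_j\big(v_+\mathbf 1[j\text{ is high}]-v_-\big)$. Let $Y_i$ be the sum of $X_j$ over the epochs with context $e_i$. Choosing $S$ in hindsight gives

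$$\text{benchmark}\ \ge\ v_-\sum_j\ell_j+\sum_{i\le k}[Y_i]_+. \tag{8}$$

The $X_j$ are independent and have mean zero. They satisfy $|X_j|\le L$ and

$$\mathbb EX_j^2=\mathbb E[\ell_j^2]\,v_+^2\,\phi(1-\phi)\ge\frac{L^2}{48\sqrt k}.$$

Each context occurs in at least $n/(2k)$ epochs, and $k^{3/2}\le n$. Hence $V_i=\mathbb EY_i^2$ satisfies

$$V_i\ge\frac{L^2n}{96k^{3/2}}\ge\frac{L^2}{96},\qquad\mathbb EY_i^4\le3V_i^2+L^2V_i\le99V_i^2.$$

Hölder's inequality gives $\mathbb E|Y_i|\ge V_i^{3/2}/(\mathbb EY_i^4)^{1/2}\ge\sqrt{V_i}/10$. Since $Y_i$ has mean zero, $\mathbb E[Y_i]_+\ge\sqrt{V_i}/20$.

By (7) and (8), the regret averaged over instances is at least

$$\frac{Lk^{1/4}\sqrt n}{200}=\Omega\big(\min\{d^{1/4}\sqrt{LT},\ L^{1/3}T^{2/3}\}\big).$$

Some instance attains this bound in its chosen equilibrium. Since $L\ge\min\{T,H\}/2$, the first claim follows.

For standard regret, use the same construction with $L=1$ and truthful bids. The current value is independent of the price, and every price earns at most $v_-$ in expectation. Thus (7) holds directly, and the rest of the proof is unchanged. ∎

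## 6. Proof of Theorem 3

Write $\mathrm{is}(G)$ for the independence number of a graph $G$. We use the following standard fact.

**Fact.** Under each of the hypotheses below, there are constants $\Delta,\beta>0$ for which it is hard to distinguish $\mathrm{is}(G)\ge n/3$ from $\mathrm{is}(G)\le(1/3-\beta)n$ on $n$-vertex graphs of maximum degree $\Delta$:

- Under randomized Gap-ETH [D16, MR], no randomized algorithm does so in time $2^{o(n)}$.
- Under randomized ETH, none does so in time $2^{O(n^{1-c})}$, for any $c>0$.

Both statements use the linear-size gap reductions from 3SAT to bounded-degree independent set [PY]. The second also uses the sparsification lemma [IPZ] and Dinur's quasilinear PCP [D07].

### A pricing instance

Given $G=(\{1,\dots,n\},E)$, put $d=n+2$, $\sigma=1/(2\lceil\sqrt n\rceil)$ and $v_j=(1+j\sigma)/2$ for $j=0,1,2$. Draw the context uniformly from the following $N=n+2|E|\le(\Delta+1)n$ rational unit vectors:

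- the vector $e_i$, for each vertex $i$;
- the two vectors $x_{ij}^\pm=\frac12\big(e_i+e_j\pm(e_{n+1}+e_{n+2})\big)$, for each edge $ij$.

With probability $1-v_0/v_1$, the value is $v_0$. Otherwise it is $v_2$ at a vertex context and $v_1$ at an edge context. Put

$$\kappa=\frac{v_0v_2}{v_1}-v_0=\frac{v_0\sigma}{2v_1},$$

so that $\kappa=\Theta(n^{-1/2})$ and $\kappa\le v_0$.

At any context, a score at most $v_1$ earns at most $v_0$ in expectation, with equality at scores $v_0$ and $v_1$. A score above $v_1$ earns $0$ at an edge context. At a vertex context it earns at most $v_0+\kappa$, with equality at $v_2$.

**Claim.** The best expected revenue of a policy is $\mathrm{OPT}=v_0+\kappa\,\mathrm{is}(G)/N$.

*Proof.* For an independent set $I$, take $a=v_0$ and $w=\sigma\sum_{i\in I}e_i\in\mathbb B^d$. Vertices in $I$ have score $v_2$, and all other contexts have score $v_0$ or $v_1$. The revenue is $v_0+\kappa|I|/N$.

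Conversely, fix a policy. Let $S$ be the set of vertices with score above $v_1$, and let $e(S)$ be the number of edges inside $S$. For such an edge $ij$, the mean score of $x_{ij}^+$ and $x_{ij}^-$ equals the mean score of $e_i$ and $e_j$. This exceeds $v_1$, so one of the two edge contexts earns $0$. The revenue is therefore at most

$$v_0+\frac{\kappa|S|-v_0e(S)}N\le v_0+\frac{\kappa\,(|S|-e(S))}N.$$

Deleting one endpoint of each edge inside $S$ leaves an independent set, so $|S|-e(S)\le\mathrm{is}(G)$. ∎

### The reduction

Put $\epsilon=\kappa\beta n/(8N)=\Theta(n^{-1/2})$. The two cases of the Fact give values of $\mathrm{OPT}$ separated by at least $8\epsilon$. Choose $T=\mathrm{poly}(n)$ so that $T\ge1/\epsilon$ and the assumed regret bound is at most $2\epsilon T$.

Run the seller on $T$ independent samples, with values rounded down to its grid. Give each round its own truthful buyer. Since the values lie on the grid, truthful bidding is a Nash equilibrium. Hence either regret guarantee applies to each realized sequence.

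By (2), rounding lowers the benchmark by at most $h\le\epsilon$ per round. So the expected average revenue is at least $\mathrm{OPT}-3\epsilon$. It is also at most $\mathrm{OPT}$, because each policy is chosen before a fresh sample and rounding down cannot increase revenue.

Averaging $O(\epsilon^{-2})$ independent runs estimates this expectation within $\epsilon$, with probability at least $2/3$. This distinguishes the two cases in time $2^{O(g(\epsilon))}\mathrm{poly}(n)$. Since $\epsilon^{-2}=\Theta(n)$, both conclusions follow from the Fact. ∎

## 7. What remains open

The regret bounds differ by a factor of at most $O(\log T)$. Under Gap-ETH, the running-time exponents differ by a factor $O(\log(1/\epsilon))$.

The upper bound uses discounting in calendar time, as specified in [HK]. It does not cover the weaker per-appearance discounting of [HLW]. The lower bound uses many buyers, so it does not determine the optimal dependence on $H$ for a single buyer.
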